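\documentclass[notitlepage]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\trnorm}[1]{\left\| #1 \right\|_{\mathrm{tr}}}
\newcommand{\jap}[1]{\langle #1 \rangle}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cinf}{\mathrm{C}^\infty}
\newcommand{\Cc}{\mathrm{C}^\infty_{\mathrm{c}}}
\newcommand{\Ltwo}{\mathrm{L}^2}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\Opl}{\mathrm{Op}^{\ell}_h}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Sb}{\mathcal{S}^{\mathrm{bcomp}}_\delta}
\newcommand{\m}{\mathfrak{m}}
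\newcommand{\phia}{\overline{\varphi}}
\newcommand{\phib}{\overline{\overline{\varphi}}}
\newcommand{\phic}{\overline{\overline{\overline{\varphi}}}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Semiclassical functional calculus via Taylor's formula]{Semiclassical functional calculus for $h$-dependent functions via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P(h)$ be a semiclassical Schr\"odinger operator on a closed Riemannian manifold, and let $\rho_h$ be a cutoff function varying on the scale $h^\delta$, $0\leq\delta<\frac12$. We give a short proof of K\"uster's representation of $\rho_h(P(h))$ by local quantizations with a remainder of small trace norm, and of the resulting trace formula. The symbol is given by a closed formula which is exact for polynomials, and the error is estimated by applying Taylor's formula and the spectral theorem to wave packets. No resolvent, propagator, parametrix or almost analytic extension is used.
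\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and problem}
Let $M$ be a closed connected Riemannian manifold of dimension $n$ and $V\in\Cinf(M,\R)$. We consider the self-adjoint Schr\"odinger operator in $\Ltwo(M)$ and its Hamiltonian function,
\[
P=P(h)=-h^2\Delta+V,\qquad p(x,\xi)=\norm{\xi}_x^2+V(x),\qquad h\in(0,1].
\]
To detect the eigenvalues of $P$ in a window of width $h^\delta$, one takes traces of operators $\rho_h(P)$, where the function $\rho_h$ varies on the scale of the window. Fix $\delta\in[0,\frac12)$ and, following \cite{kuester}, write $\rho_h\in\Sb$ if the functions $\rho_h\in\Cc(\R)$ are supported in a common compact interval $I$ and
\[
\big\|\rho_h^{(k)}\big\|_\infty\leq C_k\,h^{-\delta k}\qquad\forall\;h\in(0,1],\quad k=0,1,2,\ldots
\]
The main theorem of K\"uster's paper \cite[Result 3, Theorem 4.5]{kuester} concerns $B\rho_h(P)$, where $B$ is a semiclassical pseudodifferential operator. It expresses this product as a finite sum of Weyl quantizations in charts, with precisely located supports, plus a remainder of trace norm $\Oh(h^N)$. The problem addressed here is to prove this theorem as directly as possible.

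\subsection{Goals and methods}
The proofs of such results that we know of have two stages. One first approximates a special family of functions of $P$, such as $(P-z)^{-1}$ or $e^{itP}$, with control of the dependence on the parameter. One then recovers $\rho_h(P)$ by an integral transform. Our goal is to dispense with both stages, and we do so by means of three observations.
\begin{enumerate}
\item If $g$ is a polynomial, then $g(P)$ is a differential operator, and there is an exact formula for its action on a plane wave $e^{iy\cdot\eta/h}w(y)$ in a chart. This formula makes sense for every smooth $g$.
\item A plane wave is a sum of wave packets, each of which is concentrated near one energy $\lambda$. On a packet, we may subtract from $g$ its Taylor polynomial at $\lambda$ without changing the error in the formula. What is left is small by the spectral theorem.
\item By Fourier inversion, an operator localized to a chart is an integral of rank one operators. So $\Ltwo$-estimates on plane waves already yield a trace norm estimate.
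\end{enumerate}

\subsection{Summary of main results}
We refer to Section \ref{sec:prelim} for the symbol and operator classes, the left quantization $\Opl$, and the Weyl quantization $\Op$. The first result is proved without any symbolic calculus. Let $U\simeq\R^n$ be a chart of $M$, let $\varphi,\chi\in\Cc(U)$ with $\chi\equiv1$ on $\supp\varphi$, and put $P_\eta:=e^{-iy\cdot\eta/h}Pe^{iy\cdot\eta/h}$.

\begin{result}[Theorem \ref{thm:chart}]\label{res:1}
Let $K>3n$ be an integer and $I$ a compact interval. For $\rho\in\Cc(\R)$ with support in $I$, set
\begin{equation}\label{eq:introsymbol}
a(y,\eta,h):=\sum_{k<K}\frac{\rho^{(k)}(\lambda)}{k!}\big((P_\eta-\lambda)^k\varphi\big)(y)\Big|_{\lambda=p(y,\eta)}.
\end{equation}
Then, with a constant independent of $\rho$ and $h\in(0,1]$,
\[
\big\|\rho(P)\varphi-\Opl(a)\chi\big\|_{\mathrm{tr}}\leq C\,h^{(K-3n)/2}\big\|\rho^{(K)}\big\|_\infty.
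\]
\end{result}

For the second result, take a finite atlas $\gamma_\alpha:U_\alpha\stackrel{\simeq}{\to}\R^n$, $\alpha\in\mathcal A$, a subordinate partition of unity $\{\varphi_\alpha\}$, and any cutoff functions $\phia_\alpha,\phib_\alpha,\phic_\alpha\in\Cc(U_\alpha)$ equal to $1$ on $\supp\varphi_\alpha$. Let $B\in\Psi^0_\delta(M)$ have principal symbol $[b]$, and define in the coordinates of the $\alpha$-th chart
\begin{equation}\label{eq:u0}
u_{\alpha,0}:=(\rho_h\circ p)\cdot b\cdot\varphi_\alpha.
\end{equation}

\begin{result}[{Theorem \ref{thm:main}, new proof of \cite[Theorem 4.5]{kuester}}]\label{res:2}
For $\rho_h\in\Sb$ and $N\in\N$, there are symbols $r_{\alpha,N}\in h^{1-2\delta}S_\delta(1)$ such that
\[
B\rho_h(P)=\sum_{\alpha\in\mathcal A}\Big(\phia_\alpha\Op(u_{\alpha,0})\phic_\alpha+\phia_\alpha\Op(r_{\alpha,N})\phib_\alpha\Big)+\mathfrak R_N(h),\qquad\trnorm{\mathfrak R_N(h)}=\Oh(h^N).
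\]
The symbol $r_{\alpha,N}$ is supported in the compact set $\supp((\rho_h\circ p)\cdot\varphi_\alpha)$. If the local symbols of $B$ are supported in $\supp b$, then it is supported in $\supp u_{\alpha,0}$.
\end{result}

The proviso in the last sentence is condition (S) of Section \ref{sec:prelim}. It is left implicit in \cite{kuester}, and without it that sentence would be false. It can be met for every $B$ by a suitable choice of the representative $b$. Both facts are proved in Remark \ref{rem:S}.

\subsection{Applications}
Taking traces in Result \ref{res:2} with $B=1$, we obtain in Corollary \ref{cor:trace} the formula
\[
(2\pi h)^n\tr\rho_h(P)=\int_{T^*M}\rho_h\circ p\;d(T^*M)+\Oh\big(h^{1-2\delta}\vol\supp(\rho_h\circ p)\big)
\]
of \cite{kuester}, together with its version for general $B$. The remainder $\mathfrak R_N(h)$ also stays negligible in the trace after composition with any fixed bounded operator. K\"uster and Ramacher \cite{kuester-ramacher} exploit this for the isotypic projections of a compact group action.

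\subsection{Previously known results}
The functional calculus on $\R^n$ was developed by Helffer and Robert \cite{helffer-robert} using the Mellin transform, and is treated in \cite[Chapter 8]{dimassi-sjoestrand} using the Helffer-Sj\"ostrand formula. K\"uster extends the latter treatment to $h$-dependent functions. He then glues the resolvents of self-adjoint model operators on $\R^n$, and passes from operator norms to trace norms by means of a second spectral cutoff. An extension to elliptic pseudodifferential operators was recently given by Moy \cite[Theorem A.33]{moy}.

The shortest earlier arguments known to us were written for fixed $\rho$. Burq, G\'erard, and Tzvetkov \cite[Proposition 2.1]{bgt} construct a resolvent parametrix in a chart recursively and insert it into the Helffer-Sj\"ostrand formula; see also \cite{bouclet}. Guillemin and Sternberg \cite{guillemin-sternberg} solve transport equations for $e^{itP}$ and integrate against the Fourier transform of $\rho$; see also \cite[Section 2]{guillemin-wang}.

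Our ingredients have precedents. The closest is a formula which Gracia-Saz \cite[Section 4.2]{gracia-saz} takes from Charles \cite{charles}, and of which \eqref{eq:introsymbol} is the localized, left-quantized form. Gracia-Saz also derives it by subtracting a Taylor polynomial. His argument concerns formal series in $h$, and it presupposes that smooth functions of the operator have symbols. The use of wave packets as approximate eigenfunctions is classical, see e.g.\ \cite{davies}. For powers of $P-\lambda$ on Gaussian states, compare \cite{cdi}. Our packets have the frequency-dependent width used by C\'ordoba and Fefferman \cite{cordoba-fefferman}. Taylor's formula is combined with the spectral theorem in \cite{li-liu} to expand coherent state matrix elements of fractional powers. Finally, estimating an error functional piece by piece through its vanishing on polynomials is the principle of the Bramble-Hilbert lemma \cite{bramble-hilbert}. Our contribution is to show that these ideas, put together, prove the functional calculus itself, with trace norm remainder.

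\subsection{Discussion of methods}
In comparison with \cite{bgt,guillemin-sternberg}, there is no recursion to solve and no spectral parameter to integrate over. The remainder is never differentiated, so Sobolev spaces and elliptic regularity estimates do not occur. The dependence of $\rho_h$ on $h$ enters the error in Result \ref{res:1} through the single number $\|\rho_h^{(K)}\|_\infty$, and the condition $\delta<\frac12$ says that $\rho_h$ varies slowly compared with the energy width $h^{1/2}$ of a packet. The textbook symbolic calculus on $\R^n$ is needed only in Section \ref{sec:global}, because Result \ref{res:2} is stated in terms of $B$ and the Weyl quantization.

We do use that $P$ is a differential operator. Results 1 and 2 of \cite{kuester}, which serve there as preparation for the main theorem, are neither used nor reproved.

\section{Preliminaries and Background}\label{sec:prelim}

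\subsection{Notation}
We write $\norm{\cdot}$ for the norm of $\Ltwo(M)$ and for the operator norm, $\trnorm{\cdot}$ for the trace norm of operators on $\Ltwo(M)$, and $\jap\eta:=(1+|\eta|^2)^{1/2}$. Volumes and integrals in $T^*M$ refer to the symplectic volume form. When working in a chart $U\simeq\R^n$, we identify $T^*U$ with $\R^{2n}$, with coordinates $(y,\eta)$, and extend compactly supported functions on $U$ by zero to $M$. A function on $M$ or $\R^n$ also denotes the corresponding multiplication operator. We put
\[
e_\eta(y):=e^{iy\cdot\eta/h},\qquad\mathcal F_hf(\eta):=\int_{\R^n}e_{-\eta}(y)f(y)\,dy.
\]

\subsection{Semiclassical analysis}
The left and Weyl quantizations of a symbol $s=s(y,\eta,h)$ are
\begin{align*}
\Opl(s)f(y)&:=\frac1{(2\pi h)^n}\int e_\eta(y)\,s(y,\eta,h)\,\mathcal F_hf(\eta)\,d\eta,\\
\Op(s)f(y)&:=\frac1{(2\pi h)^n}\iint e_\eta(y-y')\,s\Big(\frac{y+y'}2,\eta,h\Big)f(y')\,dy'\,d\eta.
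\end{align*}
The remainder of this subsection is not used before Section \ref{sec:global}. Throughout, $\m(y,\eta):=\jap\eta^{-n-1}$. The class $S_\delta(\m)$ consists of the symbols with $|\partial^\nu_{y,\eta}s|\leq C_\nu h^{-\delta|\nu|}\m$ for all multiindices $\nu$, and $S_\delta(1)$ is defined in the same way with $1$ in place of $\m$. The class $h^{1-2\delta}S_\delta(1)$ is called $S_\delta^{2\delta-1}(1_{\R^{2n}})$ in \cite{kuester}. We need two standard facts.

\begin{thm}[{\cite[Chapter 7]{dimassi-sjoestrand}, \cite[Theorems 4.13, 4.17, 4.18]{zworski}}]\label{thm:calculus}
\leavevmode
\begin{enumerate}
\item One has $\Opl(S_\delta(\m))=\Op(S_\delta(\m))$. If $s\in S_\delta(\m)$, the Weyl symbol of $\Opl(s)$ has the expansion
\[
\sum_{k\geq0}\frac1{k!}\Big(\frac{ih}2\,\partial_y\cdot\partial_\eta\Big)^ks.
\]
\item If one of $s_1,s_2$ lies in $S_\delta(1)$ and the other in $S_\delta(\m)$, then $\Op(s_1)\Op(s_2)=\Op(s_1\sharp s_2)$, where $s_1\sharp s_2\in S_\delta(\m)$ has the expansion
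\[
\sum_{k\geq0}\frac1{k!}\Big(\frac{ih}2\big(\partial_y\cdot\partial_{\eta'}-\partial_\eta\cdot\partial_{y'}\big)\Big)^ks_1(y,\eta,h)\,s_2(y',\eta',h)\Big|_{y'=y,\,\eta'=\eta}.
\]
\end{enumerate}
In both cases, keeping only the terms with $k<K$ leaves an error in $h^{K(1-2\delta)}S_\delta(\m)$.
\end{thm}

The class $\Psi^0_\delta(M)$ is the usual one, see \cite[Section 2.2]{kuester}. Its elements are bounded on $\Ltwo(M)$ uniformly in $h$. They are Weyl quantizations in charts, and are $\Oh(h^\infty)$ between cutoff functions with disjoint supports. The principal symbol $[b]$ is a class in $S^0_\delta(M)/h^{1-2\delta}S^{-1}_\delta(M)$. Apart from boundedness, we use only the following immediate consequence of these definitions. Choose $\psi_\alpha,\psi'_\alpha\in\Cc(U_\alpha)$ with $\psi'_\alpha\equiv1$ near $\supp\varphi_\alpha$ and $\psi_\alpha\equiv1$ near $\supp\psi'_\alpha$. If $B\in\Psi^0_\delta(M)$ has principal symbol $[b]$, there are local symbols $b_\alpha\in S_\delta(1)$ with
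\begin{equation}\label{eq:B}
\norm{B\psi'_\alpha-\psi_\alpha\Op(b_\alpha)\psi'_\alpha}=\Oh(h^\infty),\qquad\varphi_\alpha\cdot(b_\alpha-b)\in h^{1-2\delta}S_\delta(1).
\end{equation}
Assertions involving the support of $b$ require the condition
\begin{itemize}
\item[(S)] the symbols $b_\alpha$ in \eqref{eq:B} can be chosen with $\supp b_\alpha\subset\supp b$ for each fixed $h$.
\end{itemize}

\section{Results for a single chart}\label{sec:chart}

In this section we fix a chart $U\simeq\R^n$, a function $\varphi\in\Cc(U)$, a compact interval $I$, and an integer $K\geq1$. Constants may depend on these data, but never on $h\in(0,1]$, $\eta\in\R^n$, the function $\rho$, or the index $j$ introduced below.

\subsection{Technical preparations}
By the product rule,
\begin{equation}\label{eq:conj}
P_\eta:=e_{-\eta}Pe_\eta=p(y,\eta)+hL_\eta-h^2\Delta\qquad\text{on }U,
\end{equation}
where $L_\eta$ is a first order differential operator in $y$ whose coefficients are smooth, independent of $h$, and linear in $\eta$. For $w\in\Cc(U)$ and $g\in\Cinf(\R)$ of at most polynomial growth, define
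\begin{equation}\label{eq:defa}
q_k[w](y,\eta,h):=\big((P_\eta-\lambda)^kw\big)(y)\Big|_{\lambda=p(y,\eta)},\qquad a[g,w]:=\sum_{k<K}\frac{g^{(k)}\circ p}{k!}\,q_k[w].
\end{equation}
Here $\lambda$ is a constant while the operator is applied, and is set equal to $p(y,\eta)$ afterwards. Thus $q_0[w]=w$, and each $q_k[w]$ is a polynomial in $h$ and $\eta$ whose coefficients are smooth functions of $y$ supported in $\supp w$. We shall estimate the error
\[
E_\eta(g,w):=g(P)(e_\eta w)-e_\eta\,a[g,w](\cdot,\eta,h)\in\Ltwo(M).
\]
It is well defined because $\Cinf(M)$ lies in the domain of every power of $P$, and it is bilinear in $(g,w)$. If $g$ is a polynomial of degree less than $K$, then $g(P_\eta)w=\sum_{k<K}\frac1{k!}g^{(k)}(\lambda)(P_\eta-\lambda)^kw$ for every $\lambda\in\R$. Evaluating at $y$ and choosing $\lambda=p(y,\eta)$ gives
\begin{equation}\label{eq:exact}
E_\eta(g,w)=0\qquad\text{for all polynomials $g$ of degree less than $K$.}
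\end{equation}

Next, we cut the plane wave $e_\eta\varphi$ into packets. Given $h$ and $\eta$, their widths in position and in energy will be
\[
\epsilon:=\big(h/\jap\eta\big)^{1/2}\leq1,\qquad\mu:=\epsilon\jap\eta^2.
\]
Fix $\theta\in\Cc(\R^n)$ with $\sum_{j\in\Z^n}\theta(\cdot-j)=1$, and write
\[
\varphi=\sum_{j\in\Z^n}w_j,\qquad w_j(y):=\varphi(y)\,\theta(y/\epsilon-j).
\]
At most $C\epsilon^{-n}$ of the $w_j$ are non-zero. Their supports have diameter at most $C\epsilon$, and each point lies in at most $C$ of them.

\begin{lem}\label{lem:packet}
Let $\lambda=p(y_0,\eta)$ with $y_0\in\supp w_j$. Then, uniformly in $y_0$,
\begin{equation}\label{eq:packet}
|p(\cdot,\eta)-\lambda|\leq C\mu\ \text{ on }\supp w_j,\qquad\big\|(P_\eta-\lambda)^kw_j\big\|_\infty\leq C_k\,\mu^k\qquad\forall\;k\geq0.
\end{equation}
Consequently, $|q_k[w_j](\cdot,\eta,h)|\leq C_k\mu^k$, and the polynomial $q_k[\varphi]$ is divisible by $h^{\lceil k/2\rceil}$.
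\end{lem}

\begin{proof}
On the convex hull of $\supp\varphi$ one has $|\partial_y^\nu p|\leq C_\nu\jap\eta^2=C_\nu\mu/\epsilon$. Using the mean value theorem when $\nu=0$, we deduce that
\[
|\partial_y^\nu(p-\lambda)|\leq C_\nu\,\mu\,\epsilon^{-|\nu|}\qquad\text{on }\supp w_j
\]
for all $\nu$. We claim that
\[
\big|\partial_y^\nu(P_\eta-\lambda)^kw_j\big|\leq C_{k,\nu}\,\mu^k\epsilon^{-|\nu|}\qquad\forall\;k,\nu.
\]
This is clear for $k=0$, and all these functions are supported in $\supp w_j$. By Leibniz' rule, applying $p-\lambda$, $hL_\eta$, or $h^2\Delta$ multiplies such a family of bounds, up to constants, by
\[
\mu,\qquad h\jap\eta\epsilon^{-1}=\mu,\qquad\text{or}\qquad h^2\epsilon^{-2}=\epsilon\mu\leq\mu,
\]
respectively. In view of \eqref{eq:conj}, the claim follows by induction on $k$, and it contains \eqref{eq:packet}.

Evaluating $(P_\eta-\lambda)^kw_j$ at $y_0$ gives the bound for $q_k[w_j]$. Summing over $j$, we get $|q_k[\varphi]|\leq C_k\mu^k=C_kh^{k/2}\jap\eta^{3k/2}$. At each fixed $(y,\eta)$, the coefficient of $h^l$ in $q_k[\varphi]$ must therefore vanish for $l<k/2$.
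\end{proof}

\subsection{Plane wave estimates}
The following proposition is the heart of the proof.

\begin{prop}\label{prop:wave}
For every $\rho\in\Cc(\R)$ with support in $I$,
\[
\norm{E_\eta(\rho,\varphi)}\leq C\,\big\|\rho^{(K)}\big\|_\infty\big(h/\jap\eta\big)^{(K-n)/2}.
\]
\end{prop}

\begin{proof}
We may assume $\|\rho^{(K)}\|_\infty=1$, so that also $\norm\rho_\infty\leq|I|^K$. As there are at most $C\epsilon^{-n}$ packets, it suffices to show that $\norm{E_\eta(\rho,w_j)}\leq C\epsilon^K$ whenever $w_j\neq0$. Choose $\lambda$ as in Lemma \ref{lem:packet}. By the spectral theorem and \eqref{eq:packet},
\begin{equation}\label{eq:spectral}
|g(t)|\leq A\,|t-\lambda|^K\quad\forall\;t\in\R\qquad\Longrightarrow\qquad\norm{g(P)(e_\eta w_j)}\leq A\,\big\|(P-\lambda)^K(e_\eta w_j)\big\|\leq CA\,\mu^K.
\end{equation}
Fix $R,\kappa>0$ such that $\dist(p(y,\eta),I)\geq\kappa\jap\eta^2$ for $y\in\supp\varphi$ and $|\eta|>R$.

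Suppose first that $|\eta|\leq R$, so that $\mu\leq C\epsilon$. Let $g$ be $\rho$ minus its Taylor polynomial of degree $K-1$ at $\lambda$. Then $E_\eta(\rho,w_j)=E_\eta(g,w_j)$ by \eqref{eq:exact}, and Taylor's formula gives
\[
|g^{(k)}(t)|\leq|t-\lambda|^{K-k}\qquad\forall\;t\in\R,\quad0\leq k<K.
\]
Hence $\norm{g(P)(e_\eta w_j)}\leq C\mu^K$ by \eqref{eq:spectral}, while $|a[g,w_j]|\leq C\sum_{k<K}\mu^{K-k}\mu^k$ by Lemma \ref{lem:packet}. Both terms of $E_\eta(g,w_j)$ thus have norm at most $C\epsilon^K$.

If $|\eta|>R$, then $a[\rho,w_j](\cdot,\eta,h)=0$, and $|\rho(t)|\leq C\jap\eta^{-2K}|t-\lambda|^K$ for all $t$. Now \eqref{eq:spectral} yields $\norm{E_\eta(\rho,w_j)}\leq C\jap\eta^{-2K}\mu^K=C\epsilon^K$.
\end{proof}

\subsection{Trace norm estimates}

\begin{lem}\label{lem:rankone}
Let $\chi\in\Cc(U)$, and let $F:\R^n\to\Ltwo(M)$ be continuous and integrable. Then
\[
f\mapsto\frac1{(2\pi h)^n}\int_{\R^n}\mathcal F_h(\chi f)(\eta)\,F(\eta)\,d\eta
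\]
is a trace class operator on $\Ltwo(M)$ of trace norm at most $C_\chi h^{-n}\int\norm{F(\eta)}d\eta$.
\end{lem}

\begin{proof}
The functional $f\mapsto\mathcal F_h(\chi f)(\eta)$ on $\Ltwo(M)$ has norm at most $C_\chi$ and depends continuously on $\eta$. So the integrand is a continuous family of operators of rank at most one, with trace norms at most $C_\chi\norm{F(\eta)}$, and the integral converges in the trace class.
\end{proof}

\begin{thm}\label{thm:chart}
Let $K>3n$, and fix $\chi\in\Cc(U)$ with $\chi\equiv1$ on $\supp\varphi$. Then, for all $h\in(0,1]$ and all $\rho\in\Cc(\R)$ with support in $I$,
\[
\big\|\rho(P)\varphi-\Opl(a[\rho,\varphi])\chi\big\|_{\mathrm{tr}}\leq C\,h^{(K-3n)/2}\big\|\rho^{(K)}\big\|_\infty.
\]
\end{thm}

\begin{proof}
For $f\in\Cinf(M)$, Fourier inversion gives
\[
\varphi f=\varphi\chi f=\frac1{(2\pi h)^n}\int_{\R^n}\mathcal F_h(\chi f)(\eta)\,e_\eta\varphi\,d\eta,
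\]
with absolute convergence in $\Ltwo(M)$. Applying the bounded operator $\rho(P)$ under the integral, we see that $\rho(P)\varphi-\Opl(a[\rho,\varphi])\chi$ is the operator of Lemma \ref{lem:rankone} with $F(\eta)=E_\eta(\rho,\varphi)$. The estimate follows from Proposition \ref{prop:wave}, since $\jap\eta^{-(K-n)/2}$ is integrable for $K>3n$.
\end{proof}

\section{Results for the whole manifold}\label{sec:global}

It remains to compose with $B$, to pass to the Weyl quantization, and to sum over the charts. Let the atlas, the functions $\varphi_\alpha,\phia_\alpha,\phib_\alpha,\phic_\alpha$, and the symbols $u_{\alpha,0}$ be as in the paragraph containing \eqref{eq:u0}.

\subsection{Technical preparations}

\begin{lem}\label{lem:cutoff}
Let $s\in S_\delta(\m)$ and $\chi_1,\chi_2\in\Cc(U_\alpha)$.
\begin{enumerate}
\item The operators $\chi_1\Opl(s)\chi_2$ and $\chi_1\Op(s)\chi_2$ have trace norm $\Oh(h^{-n})$.
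\item If $s$ is supported in $\supp\varphi_\alpha\times\R^n$ and one of $\chi_1,\chi_2$ vanishes on $\supp\varphi_\alpha$, then $\chi_1\Op(s)\chi_2$ has trace norm $\Oh(h^\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Opl$, part (1) is Lemma \ref{lem:rankone} with $F(\eta)=\chi_1e_\eta s(\cdot,\eta,h)$. For $\Op$, it then follows from Theorem \ref{thm:calculus}(1). In (2), suppose that $\chi_1$ vanishes on $\supp\varphi_\alpha$. This set is the closure of an open set, so all derivatives of $\chi_1$ vanish on it too. Every term in the expansion of $\chi_1\sharp s$ is therefore zero, and $\chi_1\sharp s\in h^NS_\delta(\m)$ for all $N$. Now apply (1) to $\chi_1\Op(s)\chi_2=\chi_3\Op(\chi_1\sharp s)\chi_2$, where $\chi_3\in\Cc(U_\alpha)$ equals $1$ on $\supp\chi_1$. The case of $\chi_2$ is symmetric.
\end{proof}

\subsection{The local representation}

\begin{thm}\label{thm:main}
Let $\rho_h\in\Sb$, let $B\in\Psi^0_\delta(M)$ have principal symbol $[b]$, and let $N\in\N$. Then there are symbols $\{r_{\alpha,N}\}_{\alpha\in\mathcal A}\subset h^{1-2\delta}S_\delta(1)$ and operators $\mathfrak R_N(h)$ on $\Ltwo(M)$ with the following properties.
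\begin{itemize}
\item For all $h\in(0,1]$,
\begin{equation}\label{eq:main}
B\rho_h(P)=\sum_{\alpha\in\mathcal A}\phia_\alpha\Op(u_{\alpha,0})\phic_\alpha+\sum_{\alpha\in\mathcal A}\phia_\alpha\Op(r_{\alpha,N})\phib_\alpha+\mathfrak R_N(h).
\end{equation}
\item The remainder is of trace class, with $\trnorm{\mathfrak R_N(h)}=\Oh(h^N)$.
\item For each fixed $h$, one has $r_{\alpha,N}\in\Cc(\R^{2n})$ and $\supp r_{\alpha,N}\subset\supp((\rho_h\circ p)\cdot\varphi_\alpha)$. If \textup{(S)} holds, then
\begin{equation}\label{eq:support}
\supp r_{\alpha,N}\subset\supp\big((\rho_h\circ p)\cdot b\cdot\varphi_\alpha\big).
\end{equation}
\end{itemize}
\end{thm}

In \cite[Theorem 4.5]{kuester}, the cutoff functions are nested, so that $\phib_\alpha\phic_\alpha=\phib_\alpha$, and the second sum reads $\sum_{\alpha,\beta}\phia_\beta\Op(r_{\alpha,\beta,N})\phib_\alpha\phic_\beta$. That form follows on setting $r_{\alpha,\alpha,N}:=r_{\alpha,N}$, and $r_{\alpha,\beta,N}:=0$ for $\alpha\neq\beta$.

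\begin{proof}
Fix an integer $K>(2N+3n)/(1-2\delta)$, and write $A\approx A'$ if $\trnorm{A-A'}=\Oh(h^N)$. Since $B\rho_h(P)=\sum_\alpha B\rho_h(P)\varphi_\alpha$, we can work in one chart at a time. The proof has three steps.

\smallskip\noindent{\bf Step 1.}\quad We define $r_{\alpha,N}$. The symbol $a:=a[\rho_h,\varphi_\alpha]$ from \eqref{eq:defa} is supported in
\[
Z:=(\supp\varphi_\alpha\times\R^n)\cap p^{-1}(\supp\rho_h),
\]
which lies in an $h$-independent compact set. Its term with $k=0$ is $(\rho_h\circ p)\varphi_\alpha\in S_\delta(\m)$. By Lemma \ref{lem:packet}, its $k$-th term lies in $h^{\lceil k/2\rceil-\delta k}S_\delta(\m)$, and $\lceil k/2\rceil-\delta k\geq\lceil k/2\rceil(1-2\delta)$. Hence
\begin{equation}\label{eq:aleading}
a-(\rho_h\circ p)\varphi_\alpha\in h^{1-2\delta}S_\delta(\m).
\end{equation}
Let $a'$ be the sum of the first $K$ terms in the expansion of the Weyl symbol of $\Opl(a)$, and let $s$ be the sum of the first $K$ terms in the expansion of $b_\alpha\sharp a'$. By Theorem \ref{thm:calculus},
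\begin{gather}
\Op(b_\alpha)\Opl(a)-\Op(s)\in h^{K(1-2\delta)}\Op(S_\delta(\m)),\label{eq:composed}\\
s-b_\alpha a\in h^{1-2\delta}S_\delta(\m),\qquad\supp s\subset Z\cap\supp b_\alpha.\label{eq:sprops}
\end{gather}
Set $r_{\alpha,N}:=s-u_{\alpha,0}$. This symbol is supported in $Z$, and it belongs to $h^{1-2\delta}S_\delta(\m)\subset h^{1-2\delta}S_\delta(1)$ by \eqref{eq:B}, \eqref{eq:aleading}, and \eqref{eq:sprops}.

\smallskip\noindent{\bf Step 2.}\quad We estimate the remainder. The operator $A:=\Opl(a)\phib_\alpha$ satisfies $A=\psi'_\alpha A$, so $\trnorm A=\Oh(h^{-n})$ by Lemma \ref{lem:cutoff}(1). By Theorem \ref{thm:chart} and the choice of $K$, one has $\rho_h(P)\varphi_\alpha\approx A$. Therefore
\begin{align*}
B\rho_h(P)\varphi_\alpha\approx BA&\approx\psi_\alpha\Op(b_\alpha)\Opl(a)\phib_\alpha&&\text{by \eqref{eq:B}}\\
&\approx\psi_\alpha\Op(u_{\alpha,0}+r_{\alpha,N})\phib_\alpha&&\text{by \eqref{eq:composed} and Lemma \ref{lem:cutoff}(1)}\\
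&\approx\phia_\alpha\Op(u_{\alpha,0})\phic_\alpha+\phia_\alpha\Op(r_{\alpha,N})\phib_\alpha&&\text{by Lemma \ref{lem:cutoff}(2).}
\end{align*}
The second line uses $K(1-2\delta)-n\geq N$, and the third that $\psi_\alpha-\phia_\alpha$ and $\phib_\alpha-\phic_\alpha$ vanish on $\supp\varphi_\alpha$. Summing over $\alpha$ proves the first two assertions.

\smallskip\noindent{\bf Step 3.}\quad We locate the support. If (S) holds, choose the $b_\alpha$ accordingly, and fix $h$. By \eqref{eq:sprops}, the open set $W:=\{s\neq0,\ \eta\neq0\}$ lies in $Z\cap\supp b$. The function $p$ is a submersion for $\eta\neq0$, so it is an open map on $W$. It follows that each of the open sets $\{\varphi_\alpha\neq0\}$, $\{b\neq0\}$, and $\{\rho_h\circ p\neq0\}$ meets $W$ in a dense subset. Then so does their intersection, which means $W\subset\supp u_{\alpha,0}$. As $W$ is dense in $\supp s$, we obtain \eqref{eq:support}. Omitting $b$ from this argument gives the inclusion claimed without (S).
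\end{proof}

\subsection{The trace formula}
Put $v(h):=\vol\supp(\rho_h\circ p)$ and $v_b(h):=\vol\supp(b\cdot(\rho_h\circ p))$.

\begin{cor}[{compare \cite[Corollary 4.6]{kuester}}]\label{cor:trace}
Under the hypotheses of Theorem \ref{thm:main}, one has as $h\to0$
\begin{equation}\label{eq:trace}
\tr\big[B\rho_h(P)\big]=\frac1{(2\pi h)^n}\int_{T^*M}b\cdot(\rho_h\circ p)\,d(T^*M)+\Oh\big(h^{1-2\delta-n}\,v(h)\big).
\end{equation}
If \textup{(S)} holds, the remainder is also $\Oh(h^{1-2\delta-n}v_b(h)+h^N)$ for each $N$. In particular, it is then $\Oh(h^{1-2\delta-n}v_b(h))$ as soon as $v_b(h)$ is bounded below by a power of $h$.
\end{cor}

\begin{proof}
Each term in the two sums in \eqref{eq:main} has a smooth kernel, and its cutoff functions equal $1$ on the support of its symbol. Integrating the kernel over the diagonal shows that its trace is $(2\pi h)^{-n}$ times the integral of the symbol. The $u_{\alpha,0}$ produce the leading term of \eqref{eq:trace}. Since $|r_{\alpha,N}|\leq Ch^{1-2\delta}$, the support properties give the remainder $\Oh(h^{1-2\delta-n}v+h^N)$, with $v_b$ in place of $v$ under (S).

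It remains to remove the term $h^N$ in \eqref{eq:trace}. For those $h$ with $v\geq h^{2n}$, take $N=n+1$. Let now $v<h^{2n}$ with $h$ small, and let $z$ be a point of the compact set $p^{-1}(I)$. With respect to a fixed Riemannian metric on $T^*M$, a ball about $z$ of radius $d>Cv^{1/(2n)}$ has volume greater than $v$. It thus contains a non-empty open set on which $\rho_h\circ p=0$. As $p$ is open off the zero section, it follows for small $d$ that $\rho_h$ vanishes to infinite order at a point within distance $C'd$ of $p(z)$. Applying Taylor's formula and letting $d$ decrease to $Cv^{1/(2n)}$, we find
\[
|\rho_h(p(z))|\leq C\big(h^{-\delta}v^{1/(2n)}\big)^{8n}\leq Ch^{-4n}v^4\leq Chv.
\]
So $|\rho_h|\leq Chv$ on $p(T^*M)=[\min V,\infty)$, which contains the spectrum of $P$. The first paragraph, applied to $B=1$ and a fixed non-negative function equal to $1$ on $I$, shows that $P$ has $\Oh(h^{-n})$ eigenvalues in $I$. Hence the trace and the leading term in \eqref{eq:trace} are both $\Oh(h^{1-n}v)$.
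\end{proof}

\begin{rem}\label{rem:S}
Condition (S) holds for $B=1$, $b=1$. It also holds if $B$ is the quantization of $b$ by means of an atlas, because the expansions for compositions and coordinate changes are local and can be summed asymptotically without enlarging supports. Moreover, every $B$ has a representative $b$ satisfying (S). Indeed, for fixed $h$ the functions $b+c\,h^{1-2\delta}(1+\norm\xi_x^2)^{-1/2}$, $c\in[0,1]$, have disjoint zero sets, so all but countably many of them have support $T^*M$.

For an arbitrary representative, however, \eqref{eq:support} can fail. Take $\rho\in\Cc(\R)$ and $b_0\in\Cc(T^*M)$ independent of $h$ with $\int b_0\cdot(\rho\circ p)\neq0$, and let $B_0$ be a quantization of $b_0$. The principal symbol of $B:=hB_0$ is represented by $b=0$. With this $b$, \eqref{eq:main} and \eqref{eq:support} would give $\tr[B\rho(P)]=\Oh(h^N)$ for every $N$. But by \eqref{eq:trace} applied to $B_0$, this trace is of exact order $h^{1-n}$. In \cite{kuester}, (S) enters tacitly in Step 3 of the proof of Theorem 4.4, where derivatives of $b_\alpha$ are taken to be supported in $\supp b$. Similarly, the pair $B=e^{-1/h}B_0$, $b=0$ satisfies (S), and it shows that the term $h^N$ accompanying $v_b$ in Corollary \ref{cor:trace} cannot always be dropped.
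\end{rem}

\end{document}
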